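\documentclass[oneside,english]{amsart}
\usepackage{amssymb}

\title{Universality of quasi-factors for infinite-measure preserving transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We prove that a $\sigma$-finite measure preserving transformation either has only zero entropy quasi-factors, or has every ergodic probability preserving system of positive entropy as a quasi-factor. Meyerovitch obtained the second alternative from positive Danilenko-Rudolph entropy. It now follows from the weakest possible hypothesis, and in particular from positive Poisson entropy. We also replace the hypothesis in the relative form of his theorem by a necessary and sufficient condition. This shows that in infinite measure, universality extends to certain systems of zero entropy. For an aperiodic null recurrent Markov shift, the nontrivial ergodic quasi-factors are exactly the ergodic systems which are not disjoint from it.
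\end{abstract}

\maketitle

\section{Introduction}

A \emph{quasi-factor} of a measure preserving system, a notion due to Glasner \cite{G83}, is an invariant random measure whose average is the given measure. For ergodic probability preserving systems, two theorems of Glasner and Weiss form a dichotomy. If the system has zero entropy, then so do all its quasi-factors \cite{GW95}. Otherwise its quasi-factors include all ergodic systems of positive entropy \cite{GW03}.

Meyerovitch \cite{M} carried the notion over to $\sigma$-finite measures. He proved that if $T$ is a positive entropy extension of a conservative ergodic system $S$, then every positive entropy extension of a quasi-factor of $S$ is realized by a quasi-factor of $T$ \cite[Theorem 5.2]{M}. (As in \cite{GW03}, we take the system to be realized to be ergodic.) Hence the conclusion of \cite{GW03} holds whenever $T$ has positive entropy in the sense of Danilenko and Rudolph \cite{DR}. As far as we know, this is the strongest published result of its kind. It has one entropy hypothesis on $T$ and another on the system to be realized. We replace each of them by a necessary and sufficient condition.

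For the first hypothesis, theorem \ref{thm:dichotomy} says that if $T$ has one quasi-factor of positive entropy, then every ergodic system of positive entropy is a quasi-factor of $T$. Neither conservativity nor ergodicity of $T$ is needed. The theorem applies to all systems of positive Poisson entropy, and these include systems of zero Krengel entropy, about which the result of \cite{M} is silent. The proofs in \cite{GW03,M} start from a Bernoulli or relatively Bernoulli factor of $T$. No such factor is available here, and we use martingale differences and a category argument instead.

For the second hypothesis, theorem \ref{thm:relative} determines which ergodic extensions of a quasi-factor of $S$ are realized by $T$. The relevant quantity is the entropy of the extension along the times at which $S$ visits a set of finite measure. In infinite measure this can be positive for a system of zero entropy. We deduce that every infinite conservative ergodic system of positive Danilenko-Rudolph entropy has a zero entropy quasi-factor all of whose ergodic extensions are quasi-factors (theorem \ref{thm:zero}). We also characterize the ergodic quasi-factors of aperiodic null recurrent Markov shifts (theorem \ref{thm:markov}). For a centered random walk on $\Z$ with finite variance, the Gaussian systems over Cantor measures show a transition at dimension $1/2$ (corollary \ref{cor:walk}).

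\section{Preliminaries and definitions}

Transformations are invertible, measure spaces are standard, $\sigma$-finite and nonzero, and factor maps preserve the measure. Let $(X,\B,\mu,T)$ be a measure preserving system. Let $X^*$ be the space of measures on $X$, with the $\sigma$-algebra generated by the maps $\gamma\mapsto\gamma(B)$, and put $T_*\gamma=\gamma\circ T^{-1}$. A quasi-factor of $T$ is a $T_*$-invariant probability $\xi$ on $X^*$ with $\int\gamma\,d\xi(\gamma)=\mu$. We use the same name for any system isomorphic to $(X^*,\xi,T_*)$.

Throughout, $(\Omega,\F,P,R)$ is a probability preserving system. For a function $a$ on $\Omega$ we write $a_n=a\circ R^n$ and $a_{<n}=(a_j)_{j<n}$, and similarly $a_{\le n}$.

\subsection{Equivariant random measures}

Let $\GG(T,R)$ be the set of measurable maps $\Gamma:\Omega\to X^*$, modulo null sets, such that
$$\Gamma_{R\omega}=T_*\Gamma_\omega \qquad\mbox{and}\qquad \int\Gamma_\omega\,dP(\omega)=\mu .$$
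These are the $T$-random measures of intensity $\mu$ of \cite{JRR}. We write $\Gamma(f)$ for the random variable $\int f\,d\Gamma_\omega$. Call $\Gamma$ \emph{faithful} if it generates $\F$, or equivalently is one-to-one on a set of full measure. Thus $R$ is a quasi-factor of $T$ iff $\GG(T,R)$ has a faithful element. We call $T$ and $R$ \emph{disjoint} if the constant $\mu$ is the only element of $\GG(T,R)$.

By disintegration, the formula $\rho=\int\Gamma_\omega\times\delta_\omega\,dP(\omega)$ identifies $\GG(T,R)$ with the set of $T\times R$-invariant measures whose first marginal is $\mu$ and whose second marginal vanishes on $P$-null sets. As for joinings, $f\mapsto\Gamma(f)$ also identifies $\GG(T,R)$ with the set of positive, integral preserving operators $L^1(\mu)\to L^1(P)$ which intertwine $T$ and $R$. With the strong operator topology this is a closed convex set of contractions, so it is completely metrizable.

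If $R$ and $R'$ are factors of a common probability preserving system and $\Gamma'\in\GG(T,R')$, then $\E[\Gamma'\mid\F]\in\GG(T,R)$.

\subsection{Relative entropy}

Let $(Y,\CC,\nu,S)$ be conservative and ergodic, and let $Q$ be an extension of $S$, possibly non-ergodic. For $A\in\CC$ with $0<\nu(A)<\infty$, let $S_A$ and $Q_A$ be the maps induced on $A$ and on its preimage, with normalized measures. The relative entropy is
$$h(Q\mid S)=\nu(A)\,h(Q_A\mid S_A).$$
It does not depend on $A$, and the relative Pinsker factor is compatible with inducing (see \cite{DR} and \cite[Proposition 7.1]{JMRR}). The Danilenko-Rudolph entropy $h_f(T)$ is the supremum of $h(T\mid S)$ over the factors $S$ of $T$.

We need three classical facts about a probability preserving system with an invariant $\sigma$-algebra $\CC$. Only the last one requires ergodicity.

\begin{itemize}
\item[(F1)] If $a$ and $b$ are finite-valued, then for each $i$, as $n\to\infty$,
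$$P(a_0=i\mid a_{<0},b_{\le -n},\CC)\longrightarrow P(a_0=i\mid a_{<0},\CC)\quad\mbox{in }L^1.$$
\item[(F2)] Let $\A\supset\CC$ be an invariant $\sigma$-algebra. If $f\in L^1$ is measurable with respect to the Pinsker algebra relative to $\CC$, then so is $\E[f\mid\A]$.
\item[(F3)] If the system is ergodic and has positive entropy relative to $\CC$, then for all small $p>0$ there is a $\{0,1\}$-valued function $\zeta$ of mean $p$ such that the process $(\zeta_n)$ is i.i.d.\ and independent of $\CC$.
\end{itemize}

In (F1) the conditional entropies converge by Pinsker's formula, and this forces convergence of the conditional probabilities. For (F2) see \cite{GTW}; it can also be read off from (F1). Indeed, let $f$ be finite-valued with zero relative entropy, and let $a$ be finite-valued and $\A$-measurable. Then $\E[f\mid a_{\le k},\CC]$ does not depend on $k$, so it is measurable with respect to the relative tail of $a$. One concludes by approximation. Finally, (F3) is the relative Sinai theorem \cite{Th,Se}.

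\subsection{Martingale differences}

A \emph{filtration} is an increasing sequence of $\sigma$-algebras of the form $\F_n=R^{-n}\F_0$. A \emph{martingale difference} is an $\F_0$-measurable function $m$ with $|m|\le1$ and $\E[m\mid\F_{-1}]=0$. The next lemma is the usual Riesz product computation. See \cite{U} for another use of martingale differences to relate a system to a Bernoulli shift.

\begin{lemma}\label{lem:coins}
Let $m$ be a martingale difference and $0<p\le1/2$. Given $\omega$, choose $\zeta_n\in\{0,1\}$ independently with means $p(1+m_n(\omega))$. Then $(\zeta_n)$ is i.i.d.\ with mean $p$ and is independent of $\bigcap_n\F_n$. In particular, the construction gives a joining of $R$ with a Bernoulli shift.
\end{lemma}

\begin{proof}
Let $\psi$ be bounded and $\bigcap_n\F_n$-measurable, and let $I\subset\Z$ be finite and nonempty. Conditioning first on $\omega$ and then on $\F_{\max I-1}$, we get
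$$\E\Big[\psi\prod_{n\in I}(\zeta_n-p)\Big]=p^{|I|}\,\E\Big[\psi\prod_{n\in I}m_n\Big]=0.$$
The joint law is invariant by construction.
\end{proof}

Let $\Sigma$ be the shift on $\{-1,1\}^{\Z}$ with the fair coin measure and coordinates $\varepsilon_n$. Taking $p=1/2$ and $\varepsilon_n=2\zeta_n-1$, we obtain a joining of $R$ with $\Sigma$ in which $\E[\varepsilon_n\mid\omega]=m_n$. For $G\in L^1(\Sigma)$ put $G[m]=\E[G\mid\omega]$. Then
\begin{equation}\label{eq:contraction}
\|G[m]\|_1\le\|G\|_1 .
\end{equation}
If $G$ depends on finitely many coordinates, we regard it as a multilinear polynomial. In that case $G[m]$ is its value at $(m_n)$.

\section{Quasi-factors of positive entropy}

In this section we prove that the dichotomy of Glasner and Weiss holds for every $\sigma$-finite system.

\begin{theorem}\label{thm:dichotomy}
For a measure preserving system $(X,\B,\mu,T)$ the following are equivalent:
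\begin{enumerate}
\item Some quasi-factor of $T$ has positive entropy.
\item Every ergodic probability preserving system of positive entropy is a quasi-factor of $T$.
\item There is a set $A$ of finite measure with the following property. Whenever $R$ has a nontrivial Bernoulli factor, the single random variable $\Gamma(A)$ generates $\F$ for a residual set of $\Gamma\in\GG(T,R)$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. The first replaces the given quasi-factor by a random measure over coin tossing, for which the mass of $A$ does not depend on future tosses but is correlated with the present one.

\begin{lemma}\label{lem:causal}
Suppose $T$ has a quasi-factor of positive entropy. Then there are a set $A$ of finite measure and $\Theta\in\GG(T,\Sigma)$ such that $G=\Theta(A)$ is a function of $\varepsilon_{\le0}$ and $\E[G\varepsilon_0]>0$.
\end{lemma}

\begin{proof}
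Let $\gamma$ be distributed according to the quasi-factor. Given $\gamma$, let $N$ be a Poisson random measure of intensity $\gamma$. The law of $(\gamma,N)$ is $T_*\times T_*$-invariant, and on this system $N$ is an equivariant random measure with average $\mu$.

The variables $\gamma(A)$ with $\mu(A)<\infty$ generate the quasi-factor, so one of them is not Pinsker measurable. Fix this $A$ and put $F=N(A)$. Since $\E[F\mid\gamma]=\gamma(A)$, (F2) shows that $F$ is not Pinsker measurable either. Now $F$ takes nonnegative integer values and has finite mean, so it has finite entropy. It follows that $F$ is not a function of $F_{<0}$. Hence for some integer $j$,
$$e=1_{\{F\ge j\}}-P(F\ge j\mid F_{<0})$$
is a nonzero martingale difference for the filtration generated by $(F_n)$.

Join this system with $\Sigma$ by means of $e$, and put $\Theta=\E[N\mid\varepsilon]$. Then $G=\E[F\mid\varepsilon]$, and for finite $I\subset\Z$,
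$$\E\Big[G\prod_{n\in I}\varepsilon_n\Big]=\E\Big[F\prod_{n\in I}e_n\Big].$$
The right side vanishes if $\max I>0$. An integrable function is determined by its Walsh coefficients, so $G=\E[G\mid\varepsilon_{\le0}]$. Finally, $F-1_{\{F\ge j\}}$ and $1_{\{F\ge j\}}$ are nondecreasing functions of $F$, so their conditional covariance given $F_{<0}$ is nonnegative. Therefore $\E[G\varepsilon_0]=\E[Fe]\ge\E[e^2]>0$.
\end{proof}

The second lemma writes a prescribed bit into the value of $\Gamma(A)$ modulo a small number. The effect of the past on this value need not be small, but it is known in advance and so can be compensated. Compensation modulo a lattice is familiar in communication theory \cite{To}.

\begin{lemma}\label{lem:writing}
Let $A$ be as in lemma \ref{lem:causal}, and suppose $R$ has a nontrivial Bernoulli factor. Let $V\in L^1(P)$ be real, let $\chi:\Omega\to\{-1,1\}$ be measurable, and let $t,\delta\in(0,1)$. Then there are $\Gamma\in\GG(T,R)$ and $\theta>0$ such that
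$$\big\|\cos\big(\theta(V+t\Gamma(A))\big)-\chi\big\|_1\le10\delta .$$
\end{lemma}

\begin{proof}
Let $\Theta$ and $G$ be as in lemma \ref{lem:causal}, and put $\kappa=\E[G\varepsilon_0]$. Write
$$G_L=\E[G\mid\varepsilon_{-L},\dots,\varepsilon_0]=H_L+\varepsilon_0K_L,$$
where $H_L$ and $K_L$ are multilinear polynomials in $\varepsilon_{-L},\dots,\varepsilon_{-1}$. By martingale convergence, $G_L\to G$ in $L^1$, and $K_L=\E[G\varepsilon_0\mid\varepsilon_{-L},\dots,\varepsilon_{-1}]$ also converges in $L^1$.

\emph{Choice of constants.} Choose $L_0$ so that $\|K_L-K_{L_0}\|_1\le\delta\kappa/4$ for all $L\ge L_0$. The polynomial $K_{L_0}$ takes the value $\kappa$ at the origin, so there is $s\in(0,1]$ with $K_{L_0}\ge3\kappa/4$ on $[-s,s]^{L_0}$. By \eqref{eq:contraction} and Markov's inequality, every martingale difference $m$ with $|m|\le s$, for any filtration, satisfies
\begin{equation}\label{eq:gain}
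P\big(K_L[m]<\kappa/2\big)\le\delta\qquad(L\ge L_0).
\end{equation}
Applying (F3) to the Bernoulli factor, choose $p\in(0,\delta)$ and a $\{0,1\}$-valued function $\zeta$ on $\Omega$ of mean $p$ with $(\zeta_n)$ i.i.d. Put
$$\theta=\frac{8\pi}{tsp\kappa}.$$
Next choose $L\ge L_0$ and a finite-valued function $W$ with
\begin{equation}\label{eq:errors}
\theta\|G-G_L\|_1\le\delta,\qquad\theta\|V-W\|_1\le\delta .
\end{equation}

\emph{The filtration.} Put $b=(W,\chi)$. Let $\F_n$ be generated by $\zeta_{\le n}$ and $b_{\le n+1}$, so that $W$ and $\chi$ are $\F_{-1}$-measurable. Put $q=P(\zeta=1\mid\F_{-1})$. By (F1), after replacing $\zeta$ by $\zeta\circ R^k$ for a large $k$, we may assume that
$$P(q<p/2)\le\delta .$$
Choose $r$ with $Lp^r\le\delta$, and put
$$M=\{\zeta_{-r}=\dots=\zeta_{-1}=1\},\qquad D=\bigcup_{j=0}^{L-1}R^jM .$$
Then $D\in\F_{-1}$ and $P(D)\le\delta$.

\emph{The martingale difference.} We define functions $u$ and $m=u\,(q-\zeta)$ by the following rule. On $D$, put $u=0$. Off $D$, let $u$ be the least $v\in[0,s]$ such that
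\begin{equation}\label{eq:rule}
\cos\Big(\theta\big(W+tH_L(m_{-L},\dots,m_{-1})+tvq\,K_L(m_{-L},\dots,m_{-1})\big)\Big)=\chi ,
\end{equation}
and put $u=0$ if there is no such $v$.

Along an orbit, this rule is a Borel recursion for $(m_n)$ with memory $L$. Almost every orbit visits $M$ at arbitrarily large negative times, and each visit forces $L$ consecutive values of $m_n$ to vanish. So the recursion has exactly one solution along almost every orbit, and by uniqueness the solution commutes with the shift. Running the recursion from the last visit to $M$ before time $-L$ shows that $u$ is $\F_{-1}$-measurable. Hence $m$ is a martingale difference, and $|m|\le s$.

Join $R$ with $\Sigma$ by means of $m$, and put $\Gamma=\E[\Theta\mid\omega]$. Then $\Gamma\in\GG(T,R)$ and $\Gamma(A)=G[m]$. By \eqref{eq:gain} and the choices above, with probability at least $1-4\delta$ we have
$$\omega\notin D,\qquad q\ge p/2,\qquad K_L[m]\ge\kappa/2,\qquad\zeta=0 .$$
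On this event, as $v$ runs over $[0,s]$ the argument of the cosine in \eqref{eq:rule} covers an interval of length at least $2\pi$, so \eqref{eq:rule} has a solution. Moreover $m=uq$ there, and so $\cos(\theta(W+tG_L[m]))=\chi$. Consequently
$$\big\|\cos\big(\theta(W+tG_L[m])\big)-\chi\big\|_1\le8\delta .$$
By \eqref{eq:contraction} and \eqref{eq:errors}, replacing $W$ by $V$ and $G_L$ by $G$ adds at most $2\delta$.
\end{proof}

We finish with a category argument, in the spirit of \cite{BKS}.

\begin{proof}[Proof of theorem \ref{thm:dichotomy}]
Clearly (2) implies (1), and (3) implies (2) by Sinai's theorem. Assume (1), and let $A$ be given by lemma \ref{lem:causal}. For $\chi:\Omega\to\{-1,1\}$ and $k\ge1$ put
$$\mathcal{U}(\chi,k)=\big\{\Gamma\in\GG(T,R):\ \|\cos(\theta\Gamma(A))-\chi\|_1<1/k\ \mbox{ for some }\theta>0\big\}.$$
This set is open. To see that it is dense, let $\Gamma'\in\GG(T,R)$ and $t\in(0,1)$. Lemma \ref{lem:writing} with $V=(1-t)\Gamma'(A)$ gives $\Gamma$ such that $(1-t)\Gamma'+t\Gamma\in\mathcal{U}(\chi,k)$. This element is within $2t$ of $\Gamma'$ in operator norm.

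Intersect the sets $\mathcal{U}(\chi,k)$ over all $k$ and over a countable $L^1$-dense family of $\{-1,1\}$-valued functions $\chi$. We obtain a dense $G_\delta$ set. For $\Gamma$ in this set, every $\chi$ is an $L^1$-limit of functions of $\Gamma(A)$, so $\Gamma(A)$ generates $\F$.
\end{proof}

\section{Relative entropy and extensions of quasi-factors}

Let $\pi:(X,\B,\mu,T)\to(Y,\CC,\nu,S)$ be a factor map of conservative ergodic systems. Let $S'$ be the relative Pinsker factor, and $\PP\subset\B$ its $\sigma$-algebra. In this section $R$ is ergodic.

An element $\eta\in\GG(S,R)$ is the same thing as a factor map from $R$ onto a quasi-factor of $S$. A \emph{lift} of $\eta$ to $T$ is an element $\Gamma\in\GG(T,R)$ with $\pi_*\Gamma=\eta$. In these terms, \cite[Theorem 5.2]{M} gives a faithful lift when $h(T\mid S)>0$ and $R$ has positive entropy over the factor generated by $\eta$.

With the measure $\lambda=\int\eta_\omega\times\delta_\omega\,dP(\omega)$, the transformation $S\times R$ is an extension of $S$. Let $h(\eta)$ denote its relative entropy over $S$.

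\begin{theorem}\label{thm:relative}
Suppose $h(T\mid S)>0$, and let $\eta\in\GG(S,R)$. Then $\eta$ has a faithful lift to $T$ if and only if $h(\eta)>0$ or $\eta$ has a faithful lift to $S'$.

In particular, if $T$ has completely positive entropy over $S$ and $\eta$ is not itself faithful, then a faithful lift exists if and only if $h(\eta)>0$.
\end{theorem}

The next proposition shows that this contains Meyerovitch's theorem. Its converse fails, as we will see in section \ref{sec:zero}.

\begin{proposition}
If $R$ has positive entropy relative to the $\sigma$-algebra $\A$ generated by $\eta$, then $h(\eta)>0$.
\end{proposition}

\begin{proof}
Choose a finite-valued function $a$ which is not measurable with respect to $\A'=\A\vee\sigma(a_{<0})$. Let $\varphi(\omega)$ be the entropy of the conditional distribution of $a$ given $\A'$. By ergodicity $\eta_\omega\ne0$ almost surely, so $\E[\varphi\,\eta(A)]>0$ for some $A\in\CC$ of finite measure.

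Since $\eta$ is $\A'$-measurable, the coordinates $y$ and $\omega$ are conditionally independent given $\A'$ under the normalized restriction of $\lambda$ to $A\times\Omega$. The values of $a$ at the earlier visits to $A\times\Omega$ are functions of $y$ and $a_{<0}$. Hence
$$h(\eta)\ge\nu(A)\,H(a\mid y,\A')=\E[\varphi\,\eta(A)]>0 .$$
\end{proof}

We need one lemma for each direction of theorem \ref{thm:relative}. The first is a form of the relative disjointness theorem of \cite{GTW,DR}. It does not require $h(T\mid S)>0$.

\begin{lemma}\label{lem:zero}
Suppose $h(\eta)=0$. Let $\Gamma$ be a lift of $\eta$ to $T$, with associated measure $\rho$ on $X\times\Omega$. Then $\E_\rho[g(\omega)\mid x]$ is $\PP$-measurable for every bounded $g$. Consequently $\Gamma(f)=\Gamma(\E[f\mid\PP])$ for all $f\in L^1(\mu)$.
\end{lemma}

\begin{proof}
Let $A\in\CC$ have finite positive measure, and induce $T\times R$ on $\pi^{-1}A\times\Omega$. Since $h(\eta)=0$, the function $g(\omega)$ is measurable with respect to the Pinsker algebra of this system relative to $S_A$. By (F2), $\E_\rho[g\mid x]$ is $\PP$-measurable on $\pi^{-1}A$, and $A$ was arbitrary. The second assertion follows from the identity $\E[g\,\Gamma(f)]=\int f\,\E_\rho[g\mid x]\,d\mu$.
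\end{proof}

The second lemma produces a martingale difference which separates points. Its filtration is built as in the work of Rokhlin and Sinai \cite{RS}.

\begin{lemma}\label{lem:generating}
Let $(Z,Q)$ be a probability preserving system, possibly non-ergodic, with positive entropy relative to an invariant $\sigma$-algebra $\CC$. There are a filtration with $\CC\subset\bigcap_n\F_n$, a nonzero martingale difference $m$ and a set $Z_0$ of full measure with the following property. If $z,z'\in Z_0$, $m(z)>0$, and $m_n(z)=m_n(z')$ for all $n$, then $z=z'$.
\end{lemma}

\begin{proof}
Choose a finite-valued $a^1$ of positive relative entropy, and a level set $E$ of $a^1$ with
$$c=\|1_E-P(E\mid a^1_{<0},\CC)\|_1>0 .$$
Let $b^1,b^2,\dots$ be finite-valued functions which together generate the $\sigma$-algebra of $Z$. Define inductively $a^{k+1}=(a^k,b^k\circ Q^{-n_k})$, and put $q^k=P(E\mid a^k_{<0},\CC)$. By (F1) we can choose $n_k$ so that $\|q^{k+1}-q^k\|_1<2^{-k}c$.

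Let $\F_n$ be generated by $\CC$ and all the $a^k_{\le n}$. These $\sigma$-algebras increase to the whole $\sigma$-algebra of $Z$. Also $P(E\mid\F_{-1})=\lim q^k\ne1_E$, so $E\in\F_0\setminus\F_{-1}$. Exchange $E$ with its complement on the set where $P(E\mid\F_{-1})>1/2$. This gives a set $D\in\F_0$ of positive measure with $q=P(D\mid\F_{-1})\le1/2$.

Let $u:Z\to[1/2,1]$ be a function which generates $\F_{-1}$, and put
$$m=u\,\frac{1_D-q}{1-q}.$$
This is a martingale difference. It equals $u$ on $D$ and is nonpositive off $D$.

There is an invariant set $Z_0$ of full measure on which $u_{-1}$ is a fixed Borel function of $u$, the sequence $(u_n)$ separates points, and every point of $D$ returns to $D$ at arbitrarily large times. Let $z,z'$ be as in the statement. Then $z\in D$, so $m_n(z)=m_n(z')>0$ for arbitrarily large $n$. For these $n$ we have $u_n(z)=u_n(z')$. The same then holds for all $n$, and $z=z'$.
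\end{proof}

\begin{proof}[Proof of theorem \ref{thm:relative}]
If $h(\eta)=0$, lemma \ref{lem:zero} shows that a lift to $T$ generates the same $\sigma$-algebra as its projection to $S'$. This proves necessity. If $\Gamma'$ is a faithful lift to $S'$, then $f\mapsto\Gamma'(\E[f\mid\PP])$ is a faithful lift to $T$, as in \cite[Lemma 3.1]{GW03}. It remains to treat the case $h(\eta)>0$.

Fix $A\in\CC$ of finite positive measure, with first return time $\tau$. By (F3) there are $p\in(0,1/2]$ and $\zeta:\pi^{-1}A\to\{0,1\}$ such that $(\zeta\circ T_A^n)$ is i.i.d.\ with mean $p$ and independent of $\pi$. Apply lemma \ref{lem:generating} to the map $Q$ induced by $S\times R$ on $Z=A\times\Omega$, with the normalized measure $\lambda$, relative to the first coordinate.

Given $z=(y,\omega)$, choose $\zeta'_n\in\{0,1\}$ independently with means $p(1+m(Q^nz))$. By lemma \ref{lem:coins}, $(y,(\zeta'_n))$ has the same law as $(\pi x,(\zeta(T_A^nx)))$. Given $z$ and $(\zeta'_n)$, choose $x\in\pi^{-1}A$ according to $\mu$ conditioned on $\pi x=y$ and on $\zeta(T_A^nx)=\zeta'_n$ for all $n$.

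Let $\rho_A$ be $\nu(A)$ times the law of $(x,\omega)$. It is invariant under the map induced by $T\times R$ on $\pi^{-1}A\times\Omega$. So its tower extension
$$\rho=\sum_{j\ge0}(T\times R)^j_*\big(\rho_A|_{\{\tau\circ\pi>j\}}\big)$$
is $T\times R$-invariant. It projects onto $\mu$ and onto $\lambda$, because these measures are the tower extensions of their own restrictions. Thus $\rho$ defines a lift $\Gamma$ of $\eta$. By construction,
\begin{equation}\label{eq:read}
\Gamma_\omega\{x\in\pi^{-1}C:\ \zeta(T_A^nx)=1\}=p\int_C\big(1+m(Q^n(y,\omega))\big)\,d\eta_\omega(y)
\end{equation}
for $n\in\Z$ and Borel sets $C\subset A$.

Choose an invariant set $\Omega_0$ of full measure on which $\Gamma$ is equivariant, $\pi_*\Gamma_\omega=\eta_\omega$, $\eta_\omega(A)<\infty$, \eqref{eq:read} holds for all $n$ and $C$, and $(y,\omega)\in Z_0$ for $\eta_\omega$-almost every $y\in A$. The set
$$\Omega_1=\big\{\omega\in\Omega_0:\ \eta_\omega\{y\in A:m(y,\omega)>0\}>0\big\}$$
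has positive probability, since $m$ is nonzero and has mean zero.

Suppose $\omega\in\Omega_1$, $\omega'\in\Omega_0$ and $\Gamma_\omega=\Gamma_{\omega'}$. Then $\eta_\omega=\eta_{\omega'}$. By \eqref{eq:read}, for $\eta_\omega$-almost every $y\in A$ the points $(y,\omega)$ and $(y,\omega')$ of $Z_0$ have the same sequence $(m_n)$. For some such $y$ we have $m(y,\omega)>0$, so $\omega=\omega'$. Almost every orbit meets $\Omega_1$, so by equivariance $\Gamma$ is faithful.
\end{proof}

\section{\label{sec:zero}Quasi-factors of zero entropy}

A probability preserving $K$-system has no nontrivial ergodic quasi-factor of zero entropy. So in finite measure the theorem of \cite{GW03} cannot, in general, be extended to any nontrivial system of zero entropy. In infinite measure, Danilenko and Rudolph \cite{DR} showed that taking a product with a zero entropy system can increase Krengel entropy. Through theorem \ref{thm:relative}, the same phenomenon gives new quasi-factors.

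\subsection{Gaussian systems}

\begin{theorem}\label{thm:zero}
Let $T$ be conservative and ergodic, with $\mu(X)=\infty$ and $h_f(T)>0$. Then there is a nontrivial weakly mixing system $R_0$ of zero entropy such that every ergodic extension of $R_0$ is a quasi-factor of $T$. In particular, $R\times R_0$ is a quasi-factor of $T$ for every ergodic $R$.
\end{theorem}

For a continuous symmetric probability $\sigma$ on the circle, let $R_\sigma$ be the shift of the real centered Gaussian process $(g_n)$ with spectral measure $\sigma$. This system is weakly mixing, and it has zero entropy if $\sigma$ is singular (see \cite{dlR}).

\begin{lemma}\label{lem:gauss}
Let $S$ be conservative and ergodic, let $0<\nu(A)<\infty$, and put $r_n=\nu(A\cap S^{-n}A)/\nu(A)$. Suppose that
$$C=\sum_{n\in\Z}r_n|\hat\sigma(n)|^2<\infty .$$
Then for every ergodic extension $R$ of $R_\sigma$, the constant element $\eta\equiv\nu$ of $\GG(S,R)$ has $h(\eta)>0$.
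\end{lemma}

\begin{proof}
Here $\lambda=\nu\times P$, and it suffices to treat $R=R_\sigma$. For $y\in A$ let $0=t_0<t_1<\cdots$ be the times of its visits to $A$. Let $K=K(y)$ be the covariance matrix of $\mathbf g=(g_{t_0},\dots,g_{t_{k-1}})$, with eigenvalues $x_i$. Then $\sum x_i=k$. Averaging over $y\in A$ and using invariance under $S_A$, we get $\E\sum x_i^2=\E\sum_{i,j}|\hat\sigma(t_j-t_i)|^2\le Ck$. By the Cauchy-Schwarz inequality,
$$\E\log\det(I+K)\ \ge\ \E\sum_i\frac{x_i}{1+x_i}\ \ge\ \frac{k}{1+C}.$$

Let $a$ be a finite-valued function of $g_0$ with $\E(g_0-a)^2\le\delta=\frac1{2(1+C)}$, and put $\mathbf a=(a_{t_0},\dots,a_{t_{k-1}})$. Let $\mathbf w$ be an independent standard Gaussian vector in $\mathbb{R}^k$. For fixed $y$, the mutual information satisfies
$$\tfrac12\log\det(I+K)=I(\mathbf g;\mathbf g+\mathbf w)\le H(\mathbf a)+I(\mathbf g;\mathbf g-\mathbf a+\mathbf w\mid\mathbf a)\le H(\mathbf a)+\tfrac k2\log(1+\delta).$$
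The last step holds because a Gaussian vector maximizes differential entropy for a given second moment. Thus the average of $H(\mathbf a)$ over $y$ is at least $k/(4(1+C))$ for every $k$. So $a$ has positive entropy relative to $S_A$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:zero}]
Choose a factor $S$ with $h(T\mid S)>0$, and let $r_n$ be as above. Since $S$ is ergodic and $\nu$ is infinite, the Ces\`aro means of $r_n$ tend to zero. So we can choose positive integers $n_k$ inductively, with $n_{k+1}>4n_k$ and
$$\sum_{|j|\le n_1+\dots+n_{k-1}}r_{n_k+j}\le2^{-k}.$$
The Riesz product $\sigma=\prod_k(1+\cos n_kx)$ is continuous and singular \cite[V.7]{Zy}. Apart from $\hat\sigma(0)$, its Fourier coefficients vanish off the integers $\pm(n_k+j)$ with $|j|\le n_1+\dots+n_{k-1}$. Hence $C\le3$. Take $R_0=R_\sigma$, and apply lemma \ref{lem:gauss} and theorem \ref{thm:relative}.
\end{proof}

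\subsection{Markov shifts}

Glasner \cite{G83} showed that one probability preserving system fails to be disjoint from another iff it has a \emph{factor} which is a nontrivial quasi-factor of the other. For Markov shifts there is no need to pass to a factor.

\begin{theorem}\label{thm:markov}
Let $T$ be the two-sided shift of an irreducible, aperiodic, null recurrent Markov chain, with its stationary measure. A nontrivial ergodic system $R$ is a quasi-factor of $T$ if and only if it is not disjoint from $T$. Consequently, every ergodic extension of a nontrivial quasi-factor of $T$ is a quasi-factor of $T$.
\end{theorem}

For a state $o$, let $S_o$ be the factor of $T$ which records only the times of the visits to $o$, and let $\CC_o$ be its $\sigma$-algebra.

\begin{lemma}\label{lem:markov}
For every state $o$, the Pinsker algebra of $T$ relative to $S_o$ is $\CC_o$. A bounded function which is $\CC_o$-measurable for every $o$ is constant.
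\end{lemma}

\begin{proof}
On $A=\{x_0=o\}$, the map $T_A$ is the shift of the i.i.d.\ excursions from $o$, and $\CC_o$ records their lengths. An excursion can be sampled as a function of its length and an independent uniform variable. So $T_A$ is a factor, over the length process, of the product of that process with a Bernoulli shift. Such a product has completely positive relative entropy, which proves the first assertion.

Let $F$ be bounded and measurable with respect to every $\CC_o$. Let $w,w'$ be admissible words on $[-n,n]$ which agree at $\pm n$. Replacing $w$ by $w'$ is a nonsingular bijection between their cylinders. The state space is infinite, so some state $o$ occurs in neither word. The replacement does not alter the visits to $o$, hence it preserves $F$.

Given $x_0$, the past and the future are independent, irreducible, aperiodic, recurrent chains. For a fixed past, $F$ is a tail function of the future, so it is constant by the theorem of Blackwell and Freedman \cite{BF}. The same holds with past and future exchanged, so $F$ depends only on $x_0$. By aperiodicity, $w$ and $w'$ can be chosen with any two prescribed letters at $0$. Hence $F$ is constant.
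\end{proof}

\begin{lemma}\label{lem:state}
Let $R$ be ergodic and let $\Gamma\in\GG(T,R)$ be different from the constant $\mu$. Then there is a state $o$ such that $h(T\mid S_o)>0$ and the projection $\eta$ of $\Gamma$ to $S_o$ has $h(\eta)>0$.
\end{lemma}

\begin{proof}
Suppose not. Let $\rho$ be the measure associated with $\Gamma$, let $g$ be a bounded function on $\Omega$, and put $F=\E_\rho[g\mid x]$. Fix $o$. If $h(T\mid S_o)=0$, then $\CC_o=\B$ by lemma \ref{lem:markov}. If $h(\eta)=0$, then lemma \ref{lem:zero} applies with $\PP=\CC_o$. In both cases $F$ is $\CC_o$-measurable. Since $o$ is arbitrary, $F$ is constant.

It follows that $\Gamma(f)=0$ whenever $\int f\,d\mu=0$. So $\Gamma_\omega=\psi(\omega)\mu$ for some function $\psi$ of mean $1$. Equivariance makes $\psi$ invariant, so $\psi=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:markov}]
A faithful random measure over a nontrivial system is not constant. Conversely, if $R$ is not disjoint from $T$, then lemma \ref{lem:state} and theorem \ref{thm:relative} give a faithful element of $\GG(T,R)$. For the last assertion, note that a nonconstant random measure pulls back to any extension.
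\end{proof}

\subsection{Random walks}

There is also an obstruction, in terms of slow entropy \cite{KT}. Say that $R$ has \emph{complexity $o(c_n)$} if the following holds for every finite-valued $a$ and every $\delta>0$. For infinitely many $n$ there is a measurable map $\omega\mapsto(\hat a_0,\dots,\hat a_{n-1})$ with at most $e^{\delta c_n}$ values such that $\sum_{j=0}^{n-1}P(\hat a_j\ne a_j)\le\delta n$.

\begin{proposition}\label{prop:slow}
Let $S$ be conservative and ergodic, let $0<\nu(A)<\infty$, and put $w_n=\nu(\bigcup_{j=0}^{n-1}S^{-j}A)$. If $R$ is ergodic and has complexity $o(n/w_n)$, then $h(\eta)=0$ for every $\eta\in\GG(S,R)$.
\end{proposition}

\begin{proof}
Normalize $\nu(A)=1$, and write $\lambda=\int\delta_y\times\lambda_y\,d\nu(y)$. Then $h(\eta)$ is the supremum, over finite-valued functions $a$ on $\Omega$, of
$$h_a=\int_AH_{\lambda_y}\big(a_0\mid a_j:\ j<0,\ S^jy\in A\big)\,d\nu(y).$$
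Fix $a$, with $d$ values, and let $\delta$, $n$ and $\hat a$ be as in the definition. Put $J(y)=\{0\le j<n:S^jy\in A\}$. This set is nonempty on a set of measure $w_n$. The chain rule and invariance of $\lambda$ give
$$nh_a\le\int H_{\lambda_y}\big(a_j:j\in J(y)\big)\,d\nu(y)\le\delta n+\sum_{j=0}^{n-1}\int_{S^{-j}A}H_{\lambda_y}(a_j\mid\hat a_j)\,d\nu(y).$$
By Fano's inequality and concavity, $h_a\le\delta+H(e,1-e)+e\log d$, where
$$e=\frac1n\sum_{j=0}^{n-1}\int_{\{\hat a_j\ne a_j\}}\eta(A)\circ R^j\,dP\ \le\ \inf_{M>0}\big(M\delta+\E(\eta(A)-M)^+\big).$$
The right side tends to zero with $\delta$, so $h_a=0$.
\end{proof}

\begin{corollary}\label{cor:walk}
Let $T$ be the Markov shift of an irreducible aperiodic random walk on $\Z$ with mean zero and finite variance.
\begin{enumerate}
\item No nontrivial ergodic system of complexity $o(\sqrt n)$ is a quasi-factor of $T$.
\item If $\sum_{n\ge1}n^{-1/2}|\hat\sigma(n)|^2<\infty$, then every ergodic extension of $R_\sigma$ is a quasi-factor of $T$.
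\item Let $\sigma$ be the natural measure on a symmetric Cantor set with constant dissection ratio and dimension $\beta\in(0,1)$. The zero entropy system $R_\sigma$ is a quasi-factor of $T$ if $\beta>1/2$, and is not if $\beta<1/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $A=\{x_0=o\}$ we have the classical estimates $r_n\asymp n^{-1/2}$ and $w_n\asymp\sqrt n$ as $n\to\infty$. So (1) follows from lemma \ref{lem:state} and proposition \ref{prop:slow}. By lemma \ref{lem:markov}, some $\CC_o$ differs from $\B$, and then $h(T\mid S_o)>0$. So (2) follows from lemma \ref{lem:gauss} and theorem \ref{thm:relative}.

In (3), if $\beta>1/2$ then $\sigma$ has finite energy of order $1/2$, which is the condition in (2). Let $\beta<1/2$ and fix $\delta>0$. The support of $\sigma$ is covered by $O(n^\beta)$ arcs of length $\delta/n$. On each arc, the characters $e^{ijx}$ with $|j|\le2n$ are constant up to $2\delta$. Hence the $g_j$ with $|j|\le2n$ lie within $2\delta$, in $L^2$, of a Gaussian subspace of dimension $O(n^\beta)$.

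Truncate an orthonormal basis of this subspace at $\pm n$, and round it to multiples of $1/n$. The resulting vector takes $\exp O(n^\beta\log n)$ values, and for large $n$ it determines each of these $g_j$ up to $3\delta$ in $L^2$. Every finite-valued function agrees, off a set of small measure, with an almost everywhere continuous finite-valued function of finitely many $g_j$. Since $\delta$ is arbitrary, $R_\sigma$ has complexity $o(\sqrt n)$, and (1) applies.
\end{proof}

Part (1) shows that some assumption on the system to be realized is unavoidable. In particular, \cite[Theorem 5.1]{M} must be read with the positive entropy assumption of \cite[Theorem 5.2]{M}.

\section{Poisson suspensions}

The law of the Poisson random measure of intensity $\mu$ is a quasi-factor of $T$, as observed in \cite{M}. Its entropy is the \emph{Poisson entropy} of $T$. Theorem \ref{thm:dichotomy} therefore gives the following.

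\begin{corollary}\label{cor:poisson}
If $T$ has positive Poisson entropy, then every ergodic probability preserving system of positive entropy is a quasi-factor of $T$.
\end{corollary}

Let $T$ be conservative and ergodic, with infinite measure. Its Poisson entropy is at least $h_f(T)$ and at least its Parry entropy. It equals the Krengel entropy if $T$ is quasi-finite, that is, if the return time to some set of finite positive measure has finite entropy. These are proposition 7.1 and theorems 5.2 and 9.1 of \cite{JMRR}. So corollary \ref{cor:poisson} covers the systems treated in \cite{M}, those of positive Parry entropy, and the quasi-finite ones of positive Krengel entropy.

The gain over \cite{M} is strict. Janvresse and de la Rue \cite{JR} constructed a tower over the dyadic odometer with positive Poisson entropy. Its Krengel entropy is zero, hence so is $h_f$, and yet it has every ergodic system of positive entropy as a quasi-factor. By theorem \ref{thm:dichotomy}, the same is true of the towers in \cite[Proposition 4.1]{M}.

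We have not addressed whether positive Krengel entropy alone implies this conclusion, a possibility raised in \cite{M}. By theorem \ref{thm:dichotomy}, it would suffice to find a single quasi-factor of positive entropy.

\end{document}
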